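\documentclass[11pt]{article}
\usepackage[a4paper,margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\def\ve{\varepsilon}
\def\Tr{\operatorname{Tr}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\F{\mathcal{F}}
\def\whp{\widehat\psi}
\def\whph{\widehat\phi}
\def\pure#1{\ket{#1}\!\bra{#1}}
\def\norm#1{\Vert #1\Vert}

\title{\bf Asymptotic Convertibility of Entanglement with Helpers:\\
An Exact Criterion from the Min-Cut Information Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conversion of an arbitrary sequence of multipartite pure states into an arbitrary sequence of bipartite pure states by local operations and classical communication (LOCC). The other parties act as helpers. We introduce a min-cut information spectrum and prove that, when sublinear side entanglement is allowed, stochastic dominance of spectra is necessary and sufficient for convertibility. Behind this criterion is a dimension-independent reduction of every multipartite pure state to one explicit bipartite pure state. We also determine the limiting optimal fidelity. For tensor powers this gives the exact second-order asymptotics under plain LOCC, for any number of helpers and any number of minimal cuts.
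\end{abstract}

\section{Introduction}

A basic problem of entanglement theory is to decide which states can be prepared from a given one by local operations and classical communication (LOCC). For bipartite pure states the answer is given by majorization for a single copy \cite{N99,JP99,VJN00} and by the entanglement entropy for many copies \cite{BBPS96}. The second-order correction was found by Kumagai and Hayashi \cite{KH17}.

For sequences without tensor-power structure, Hayashi \cite{H06} and Bowen and Datta \cite{BD08} analyzed conversion to and from maximally entangled states by the information-spectrum method. Jiao, Wakakuwa and Ogawa \cite{JWO17} allowed both the initial and the target sequence to be arbitrary bipartite pure states. They gave one sufficient and one necessary condition in terms of spectral entropy rates, and the two do not coincide. In the classical counterpart of the problem, Altu\u{g} and Wagner \cite{AW12} obtained nearly matching conditions by comparing whole spectra.

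Much less is known when the initial state is also shared with helpers. For tensor powers, the first-order rate is the smallest entropy of a cut separating the two receivers \cite{SVW05,HOW07}. One-shot bounds for maximally entangled targets appear in \cite{BD13,DH10,CW23}. For $m$ helpers, Colomer and Winter \cite{CW23} express an achievable rate through the $\ve$-smooth min-entropies of the individual cuts, with error $4\cdot3^{m/2}\sqrt\ve$. In the related setting of random tensor networks, Cheng et al.\ \cite{CLPWW22}, following Akers and Penington \cite{AP21}, found the limiting entanglement spectrum for one minimal cut and for two non-intersecting minimal cuts. These results give neither a convertibility criterion for general targets nor the optimal fidelity in general.

In this paper, we obtain both for any fixed number of helpers. We add up the reduced density operators of all cuts and call the spectral distribution of this sum, on a logarithmic scale, the \emph{min-cut information spectrum}. The direct and converse parts show that conversion with sublinear side entanglement is possible exactly when this spectrum dominates that of the target. Without helpers, they strictly strengthen both theorems of \cite{JWO17}. That special case can also be extracted from the bipartite theory \cite{N99,VJN00}; our contribution is the case with helpers. We further show that the bipartite states reachable from a multipartite pure state have, up to a dimension-independent overhead, a greatest element. Finally, we compute the limiting fidelity and extend the second-order theorem of \cite{KH17} to multipartite initial states.

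In the direct part the helpers measure at random, as in \cite{HOW07,DH10,CW23}, and we use the familiar expansion of a second moment into a sum over cuts \cite{DH10,HNQ16}. A pure target requires almost every outcome to have a suitable Schmidt spectrum, so an estimate of the mean is not enough. We obtain concentration from a small amount of side entanglement, and show by an example that the criterion fails without it.

Section 2 states the results. Sections 3 and 4 prove the direct and converse parts, Section 5 treats the optimal fidelity, and Section 6 concludes.

\section{Main Results}

All Hilbert spaces are finite-dimensional and logarithms are natural. The parties are Alice $A$, Bob $B$, and a fixed number $m\ge0$ of helpers $C_1,\dots,C_m$. A subset $T\subseteq[m]=\{1,\dots,m\}$ labels the cut between $AC_T$ and the other parties, where $C_T=\bigotimes_{i\in T}C_i$. For a vector $v$, not necessarily normalized, $v^X$ is the reduced operator of $\pure v$ on $X$. Identity factors are omitted, and $\{Q\ge c\}$ denotes a spectral projection of $Q$. Schmidt coefficients are the eigenvalues of the reduced state.

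Let $F(\psi\to\phi)$ be the supremum of $\bra\phi\rho\ket\phi^{1/2}$ over the states $\rho$ of Alice and Bob that can be obtained from $\psi$ by LOCC among all parties. Let $\Phi_D$ be a maximally entangled state of Schmidt rank $D$. By $\Omega_D$ we denote the state in which Alice shares one copy of $\Phi_D$ with each of the other $m+1$ parties.

\subsection{A Necessary and Sufficient Condition for Convertibility}

Let $\whp=\{\psi_n\}_{n=1}^\infty$ be any sequence of pure states of all parties, and let $\whph=\{\phi_n\}_{n=1}^\infty$ be any sequence of pure states of Alice and Bob. The dimensions may grow arbitrarily.

\begin{definition}
The sequence $\whp$ is asymptotically convertible into $\whph$ by LOCCq if $F(\psi_n\otimes\Omega_{D_n}\to\phi_n)\to1$ for some $D_n$ with $\log D_n=o(n)$. It is asymptotically convertible by LOCC if one can take $D_n=1$.
\end{definition}

By teleportation, LOCCq is the model with $o(n)$ qubits of communication introduced in \cite{BPRST00}.

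\begin{definition}
For a pure state $\psi$, let
\begin{align}
W_\psi:=\sum_{T\subseteq[m]}\psi^{AC_T},\qquad
G_\psi(x):=\bra\psi\{W_\psi\ge e^{-x}\}\ket\psi .
\end{align}
The min-cut information spectrum of $\psi$ is the law of a random variable $X_\psi$ with distribution function $G_\psi$.
\end{definition}

The variable $X_\psi$ is finite because $\psi$ lies in the support of $W_\psi$. The summands of $W_\psi$ need not commute. For a bipartite state $\phi$ we use the definition with $m=0$, which gives the usual information spectrum of $\phi^A$. We compare two spectra by
\begin{align}
\delta_{\psi,\phi}(u)&:=\sup_{x\in\R}\,[G_\psi(x+u)-G_\phi(x)],\\
\Delta(\whp,\whph)&:=\sup\Bigl\{r\Bigm|\lim_{n\to\infty}\delta_{\psi_n,\phi_n}(nr)=0\Bigr\}.
\end{align}
The function $\delta_{\psi,\phi}$ is nonnegative and nondecreasing. It vanishes at $u$ exactly when $X_\psi$ stochastically dominates $X_\phi+u$.

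\begin{theorem}[direct part]\label{thm:direct}
For all $\psi$, $\phi$, $D\ge1$ and $t>0$,
\begin{align}\label{eq:direct}
1-F(\psi\otimes\Omega_D\to\phi)\le\delta_{\psi,\phi}(2t-\log D)+2e^{-t}+4(m/D)^{1/4}.
\end{align}
If $\Delta(\whp,\whph)\ge0$, then $\whp$ is asymptotically convertible into $\whph$ by LOCCq. If $\Delta(\whp,\whph)>0$, then any sequence $D_n\to\infty$ suffices, and $D_n=1$ suffices when $m=0$.
\end{theorem}

\begin{theorem}[converse part]\label{thm:converse}
For all $\psi$, $\phi$, $D\ge1$ and $t>0$, with $R:=2^mD^{m+1}$,
\begin{align}\label{eq:converse}
\delta_{\psi,\phi}(-2t-\log R)\le\sqrt{1-F(\psi\otimes\Omega_D\to\phi)^2}+2e^{-t}.
\end{align}
If $\whp$ is asymptotically convertible into $\whph$ by LOCCq, then $\Delta(\whp,\whph)\ge0$. Both statements remain true with separable operations in place of LOCC.
\end{theorem}

\begin{remark}\rm
For $m=0$, the spectral entropy rates of \cite{JWO17} are
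\begin{align*}
\underline H(\ve|\whp)=\sup\{a\mid\limsup_nG_{\psi_n}(na)\le\ve\},\qquad
\overline H(\ve|\whp)=\inf\{a\mid\liminf_nG_{\psi_n}(na)\ge1-\ve\}.
\end{align*}
If $\underline H(0|\whp)>a>a'>\overline H(0|\whph)$, then
$\delta_{\psi_n,\phi_n}(na-na')\le\max\{G_{\psi_n}(na),1-G_{\phi_n}(na')\}\to0$.
Thus the sufficient condition of \cite{JWO17} implies $\Delta>0$. In turn, $\Delta\ge0$ gives $G_{\psi_n}(na-n\gamma)\le G_{\phi_n}(na)+o(1)$ for all $\gamma>0$. This implies their necessary conditions $\underline H(\ve|\whp)\ge\underline H(\ve|\whph)$ and $\overline H(\ve|\whp)\ge\overline H(\ve|\whph)$.

Neither implication can be reversed. If $X_{\psi_n}/n$ and $X_{\phi_n}/n$ become uniform on $\{2,4\}$ and $\{1,3\}$, then $\Delta=1$ although the sufficient condition fails. Maximally entangled states with rates $1,2,1,2,\dots$ and $2,1,2,1,\dots$ have identical spectral entropy rates, but $\Delta=-1$.
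\end{remark}

As soon as there is a helper, the side entanglement cannot be omitted from the criterion, even when $\Delta>0$.

\begin{proposition}\label{prop:nogo}
For $m=1$ there are sequences $\whp$, $\whp'$ and $\whph$ with $G_{\psi_n}=G_{\psi'_n}$ for all $n$ and $\Delta(\whp,\whph)=\log2$, such that $\whp'$ is asymptotically convertible into $\whph$ by LOCC and $\whp$ is not.
\end{proposition}

\subsection{Reduction to a Bipartite State}

Put $f(y):=y/(1+y)$ and, for real $k\ge0$,
\begin{align}
\Lambda_\psi(k):=\bra\psi f(kW_\psi)\ket\psi=\E f(ke^{-X_\psi}).
\end{align}
This function is concave and increases strictly from $0$ towards $1$. Let $d$ be the dimension of Alice's space. We define a bipartite pure state $\psi^\star$ through its Schmidt coefficients. The first $d$ are $\Lambda_\psi(k)-\Lambda_\psi(k-1)$, $k=1,\dots,d$. The $d$-th is then repeated until the total weight is one, the last coefficient being reduced if necessary.

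\begin{theorem}\label{thm:reduction}
Let $\psi$ be any pure state, $D\ge1$ and $R=2^mD^{m+1}$.
\begin{itemize}
\item[(a)] $F(\psi\otimes\Omega_D\to\psi^\star)\ge1-1/D-4(m/D)^{1/4}$.
\item[(b)] Every state of Alice and Bob, pure or mixed, that can be obtained from $\psi\otimes\Omega_D$ by a separable operation can be obtained exactly from $\psi^\star\otimes\Phi_R$ by bipartite LOCC.
\end{itemize}
\end{theorem}

In particular, $\whp$ and $\{\psi_n^\star\}$ yield the same sequences of bipartite states under LOCCq, including mixed ones.

\subsection{Optimal Fidelity and Second-Order Asymptotics}

For probability measures $\mu,\nu$ on $\R$, define
\begin{align}\label{eq:calF}
\F(\mu,\nu):=\sup\Bigl\{\int\sqrt h\,d\nu\Bigm|h\ge0,\ \int_{(t,\infty)}h\,d\nu\le\mu((t,\infty))\text{ for all }t\in\R\Bigr\}.
\end{align}
For two normal laws this is the variational problem behind the Rayleigh-normal distributions of \cite{KH17}. If $\nu$ is a point mass at $b$, then $\F(\mu,\nu)^2=\mu([b,\infty))$.

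\begin{theorem}\label{thm:fidelity}
Let $a_n\in\R$ and $b_n\to\infty$. Suppose that $(X_{\psi_n}-a_n)/b_n$ and $(X_{\phi_n}-a_n)/b_n$ converge in law to $\mu$ and $\nu$, which have no common atom. If $D_n\to\infty$ and $\log D_n=o(b_n)$, then
\begin{align*}
\lim_{n\to\infty}F(\psi_n\otimes\Omega_{D_n}\to\phi_n)=\F(\mu,\nu).
\end{align*}
\end{theorem}

For tensor powers of a fixed state $\psi$ the limit law is explicit. Let $K_T$ equal $-\log\psi^{AC_T}$ on the support of $\psi^{AC_T}$ and $0$ on its kernel, and put
\begin{gather*}
S_T:=\bra\psi K_T\ket\psi,\qquad S:=\min_TS_T,\qquad\M:=\{T\mid S_T=S\},\\
\Gamma_{TT'}:=\bra\psi(K_T-S_T)(K_{T'}-S_{T'})\ket\psi .
\end{gather*}

\begin{lemma}\label{lem:real}
The positive semidefinite matrix $(\Gamma_{TT'})_{T,T'\in\M}$ is real.
\end{lemma}

The proof is in the Appendix. Let $Z=(Z_T)_{T\in\M}$ be a centered Gaussian vector with this covariance, and let $\mu_\psi$ be the law of $Z_*:=\min_{T\in\M}Z_T$.

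\begin{theorem}\label{thm:iid}
(a) The variable $(X_{\psi^{\otimes n}}-nS)/\sqrt n$ converges in law to $Z_*$.

(b) Suppose $S>0$. Let $\phi$ be a bipartite pure state for which $X_\phi$ has mean $S_\phi>0$ and variance $V_\phi$. Let $N_nS_\phi=nS+b\sqrt n+o(\sqrt n)$, where $V_\phi>0$ or $b\ne0$. Then, without side entanglement,
\begin{align*}
\lim_{n\to\infty}F(\psi^{\otimes n}\to\phi^{\otimes N_n})=\F(\mu_\psi,\nu),
\end{align*}
where $\nu$ is normal with mean $b$ and variance $SV_\phi/S_\phi$. The case $V_\phi=b=0$ is included if $\Pr\{Z_*=0\}=0$.
\end{theorem}

For concentration into Bell pairs, the squared fidelity therefore tends to $\Pr\{Z_T\ge b\text{ for all }T\in\M\}$. As an example with one helper, let $\ket\alpha=\sqrt{2/3}\ket{00}+\sqrt{1/3}\ket{11}$ and consider
\begin{align*}
\sqrt{2/3}\ket{000}+\sqrt{1/3}\ket{111},\qquad
\ket\alpha^{AC'}\ket\alpha^{C''B},\qquad
(\ket{100}+\ket{010}+\ket{001})/\sqrt3,
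\end{align*}
where the helper holds $C'C''$ in the second state. All three have Schmidt coefficients $(2/3,1/3)$ across both cuts. The correlations of the two Gaussians are $1$, $0$ and $-1/2$, so the limiting squared fidelities at $b=0$ are $1/2$, $1/4$ and $1/6$. Hence the spectra of the individual cuts, and in particular their smooth entropies, do not determine the second-order behavior.

\section{Direct Part}

\subsection{Prerequisites}

For a bipartite vector $v$ and real $k\ge0$, let
\begin{align}\label{eq:L}
L_v(k):=\max\{\Tr v^AQ\mid0\le Q\le I,\ \Tr Q\le k\}.
\end{align}
At an integer $k$ this is the sum of the $k$ largest eigenvalues of $v^A$, and $L_v$ is linear between consecutive integers. Since $L_v(k)^{1/2}=\max_Q\norm{Q^{1/2}v}$, it is a seminorm of $v$ bounded by $\norm v$.

\begin{proposition}[Nielsen \cite{N99}, Jonathan--Plenio \cite{JP99}]\label{prop:JP}
A bipartite pure state $\theta$ can be converted by LOCC into an ensemble $\{p_j,\phi_j\}$ of pure states if and only if $L_\theta(k)\le\sum_jp_jL_{\phi_j}(k)$ for all integers $k\ge1$.
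\end{proposition}

For $x\in\R$ and $t>0$ we have
\begin{gather}
G_\phi(x)\le L_\phi(\lfloor e^x\rfloor)\le L_\phi(e^x)\le G_\phi(x+t)+e^{-t},\label{eq:LG}\\
G_\psi(x-t)-e^{-t}\le\Lambda_\psi(e^x)\le G_\psi(x+t)+e^{-t}.\label{eq:LamG}
\end{gather}
For \eqref{eq:LG}, note that at most $e^x$ eigenvalues of $\phi^A$ are $\ge e^{-x}$, and that those below $e^{-x-t}$ contribute at most $e^{-t}$ to $L_\phi(e^x)$. The bounds \eqref{eq:LamG} follow from $1-1/y\le f(y)\le y$ and $0\le f\le1$.

For $Q\ge0$, completing the square gives
\begin{align}\label{eq:var}
\bra vf(Q)\ket v=\min_w\bigl\{\norm{v-w}^2+\bra wQ\ket w\bigr\},
\end{align}
with minimizer $w=(I+Q)^{-1}v$. In particular, $f$ is operator monotone.

\begin{lemma}\label{lem:side}
$\Lambda_\psi(k/D^{m+1})\le\Lambda_{\psi\otimes\Omega_D}(k)\le\Lambda_\psi(k/D)$.
\end{lemma}
\begin{proof}
The marginal of $\Omega_D$ on $AC_T$ is $D^{-(m+1-|T|)}$ times a projection that fixes $\ket{\Omega_D}$. Hence
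$D^{-(m+1)}W_\psi\otimes\pure{\Omega_D}\le W_{\psi\otimes\Omega_D}\le D^{-1}W_\psi\otimes I$.
Now use the monotonicity of $f$.
\end{proof}

The next lemma uses the steepest approximation of a distribution \cite{HOS18}.

\begin{lemma}\label{lem:approx}
For bipartite pure states, $1-F(\theta\to\phi)\le\beta:=\max_{k=0,1,\dots}[L_\theta(k)-L_\phi(k)]$.
\end{lemma}
\begin{proof}
Let $q_1\ge q_2\ge\cdots$ be the Schmidt coefficients of $\phi$, and let $r$ be the distribution with partial sums $\min\{1,L_\phi(k)+\beta\}$, $k\ge1$. By Proposition \ref{prop:JP}, $\theta$ can be converted into the state with coefficients $r$ in the Schmidt basis of $\phi$. Since $r_1\le q_1+\beta$ and $r_i\le q_i$ for $i\ge2$, its overlap with $\phi$ is $\sum_i\sqrt{r_iq_i}\ge\sum_i\min\{r_i,q_i\}\ge1-\beta$.
\end{proof}

\subsection{Random Measurements by the Helpers}

Let $g_1,\dots,g_m$ be independent standard complex Gaussian vectors in the helpers' spaces. They satisfy
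\begin{align}\label{eq:moments}
\E\pure{g_i}=I,\qquad\E\,\pure{g_i}^{\otimes2}=I+\Sigma_i,
\end{align}
where $\Sigma_i$ swaps the two copies. For a vector $\xi$ of all parties, put $\xi_g:=(\bra{g_1}\otimes\dots\otimes\bra{g_m})\ket\xi$. Then $\E\norm{\xi_g}^2=\norm\xi^2$.

By \eqref{eq:moments}, the operators $\pure{g_i}$ with their Gaussian weights form a measurement. When all helpers apply it to a state $\psi$, the outcome has density $\norm{\psi_g}^2$ with respect to the Gaussian law, and Alice and Bob are left with $\psi_g/\norm{\psi_g}$. The continuum of outcomes is harmless. By Carath\'eodory's theorem, applied to one helper at a time, the law of each $g_i$ can be replaced by a finitely supported law that preserves $\E\pure{g_i}$ and the mean of any one polynomially bounded figure of merit.

\begin{lemma}\label{lem:mean}
For every pure state $\psi$, $k\ge0$ and $\ve>0$, we have $\E L_{\psi_g}(k)\le\Lambda_\psi(k/\ve)+\ve$.
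\end{lemma}
\begin{proof}
Assume $k>0$ and put $s=\ve/k$. For any vector $\xi$, the swap identity and \eqref{eq:moments} give
\begin{align*}
\E\bra{\xi_g}\psi_g^A\ket{\xi_g}=\E\Tr\xi_g^A\psi_g^A=\sum_T\Tr\xi^{AC_T}\psi^{AC_T}=\bra\xi W_\psi\ket\xi .
\end{align*}
Since $(y-s)_+\le y^2/(y+s)=yf(y/s)$ for $y\ge0$, \eqref{eq:L} and \eqref{eq:var} yield
\begin{align*}
L_{\psi_g}(k)-\ve\le\Tr(\psi_g^A-s)_+\le\bra{\psi_g}f(\psi_g^A/s)\ket{\psi_g}
\le\norm{\psi_g-\xi_g}^2+s^{-1}\bra{\xi_g}\psi_g^A\ket{\xi_g}.
\end{align*}
The right-hand side has mean $\norm{\psi-\xi}^2+s^{-1}\bra\xi W_\psi\ket\xi$. By \eqref{eq:var}, the minimum of this over $\xi$ is $\Lambda_\psi(1/s)$.
\end{proof}

We now let each helper include its share of $\Omega_D$ in the measurement. This forces the Schmidt spectrum of almost every outcome to follow the mean.

\begin{lemma}\label{lem:conc}
Let $v_g=(\psi\otimes\Omega_D)_g$, $\theta_g=v_g/\norm{v_g}$ and $\ell(k)=\E L_{v_g}(k)$. Then
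\begin{align*}
\E\Bigl[\norm{v_g}^2\sup_{k\ge0}\bigl(L_{\theta_g}(k)-\ell(k)\bigr)\Bigr]\le4(m/D)^{1/4}.
\end{align*}
\end{lemma}
\begin{proof}
The case $m=0$ is trivial. Otherwise fix $i$ and contract all helpers except the $i$-th with their Gaussian vectors. The result has the form $u_i\otimes\Phi_D$, where $\Phi_D$ is the link between Alice and helper $i$, and $\E\norm{u_i}^2=1$. Its reduced operator on the registers of helper $i$ is $u_i^{C_i}\otimes I/D\le\norm{u_i}^2I/D$. So the real-linear map $g_i\mapsto v_g$ has norm at most $\norm{u_i}/\sqrt D$. By the seminorm property, $Y:=L_{v_g}(k)^{1/2}$ is Lipschitz in $g_i$ with the same constant.

The Gaussian Poincar\'e inequality \cite{BLM13} states that $\operatorname{Var}Y\le\frac12\E|\nabla Y|^2$ for a locally Lipschitz function of independent normal variables of variance $1/2$. Hence $\operatorname{Var}Y\le m/(2D)$. As $\E Y\le\sqrt{\ell(k)}\le1$, we get
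\begin{align*}
\E\bigl(Y-\sqrt{\ell(k)}\bigr)^2=2\ell(k)-2\sqrt{\ell(k)}\,\E Y\le2\operatorname{Var}Y\le m/D .
\end{align*}
The Cauchy--Schwarz inequality now gives $\E|L_{v_g}(k)-\ell(k)|\le2\sqrt{m/D}$. For large $k$ this reads $\E|\norm{v_g}^2-1|\le2\sqrt{m/D}$. Combining the two bounds,
\begin{align}\label{eq:onek}
\E\bigl[\norm{v_g}^2\,|L_{\theta_g}(k)-\ell(k)|\bigr]\le4\sqrt{m/D}.
\end{align}

The function $\ell$ is continuous and nondecreasing. Choose $0=k_0<\dots<k_J$ with $\ell(k_j)=j/J$, where $k_J$ is Alice's total dimension. By monotonicity,
\begin{align*}
\sup_k\bigl(L_{\theta_g}(k)-\ell(k)\bigr)\le\frac1J+\sum_{j=1}^{J-1}|L_{\theta_g}(k_j)-\ell(k_j)| .
\end{align*}
Apply \eqref{eq:onek} and take $J=\lceil\frac12(D/m)^{1/4}\rceil$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:direct} and Theorem \ref{thm:reduction}(a)}

The helpers measure as in Lemma \ref{lem:conc} and announce their outcomes. Alice and Bob then apply Lemma \ref{lem:approx} to $\theta_g$. By concavity, the final fidelity is at least the mean of the conditional fidelities. Lemmas \ref{lem:side} and \ref{lem:mean} give $\ell(k)\le\Lambda_\psi(k/(\ve D))+\ve$. Therefore, for every $\ve>0$,
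\begin{align}\label{eq:oneshot}
1-F(\psi\otimes\Omega_D\to\phi)\le\sup_{k=0,1,\dots}\Bigl[\Lambda_\psi\Bigl(\frac k{\ve D}\Bigr)-L_\phi(k)\Bigr]+\ve+4(m/D)^{1/4}.
\end{align}

Concavity of $\Lambda_\psi$ implies $L_{\psi^\star}(k)\ge\Lambda_\psi(k)$ for all integers $k\ge0$. Taking $\ve=1/D$ proves Theorem \ref{thm:reduction}(a).

Taking $\ve=e^{-t}$ and using \eqref{eq:LG} and \eqref{eq:LamG} proves \eqref{eq:direct}. If $\Delta\ge0$, a diagonal argument gives $t_n\to\infty$ with $t_n=o(n)$ and $\delta_{\psi_n,\phi_n}(-t_n)\to0$. The right-hand side of \eqref{eq:direct} then tends to zero for $t=t_n$ and $D_n=\lceil e^{3t_n}\rceil$. If $\Delta>0$, take $t=nr$ with $0<2r<\Delta$. The first two terms tend to zero for every choice of $D_n$, and so does the third if $D_n\to\infty$ or $m=0$. \hfill$\square$

\section{Converse Part}

\subsection{Monotonicity under Separable Operations}

Every LOCC protocol is a separable operation. When the helpers' systems are discarded, a separable operation has Kraus operators
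\begin{align*}
M_j=M_j^A\otimes M_j^B\otimes\bra{e_j^1}\otimes\dots\otimes\bra{e_j^m},\qquad\sum_jM_j^\dagger M_j=I .
\end{align*}
On a pure input it thus produces an ensemble $\{p_j,\phi_j\}$ of bipartite pure states.

\begin{lemma}\label{lem:mono}
If the input is $\psi\otimes\Omega_D$ and $R=2^mD^{m+1}$, then $\sum_jp_jL_{\phi_j}(k)\ge\Lambda_\psi(k/R)$ for all $k\ge0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:side}, it suffices to treat $D=1$ for an arbitrary input state. Let $U=\sum_j\ket j\otimes M_j$, which is an isometry, and diagonalize $\psi^{AC_T}=\sum_l\lambda_{Tl}\pure{u_{Tl}}$. Let $P_{jTl}$ be the projection on Alice's output space onto the span of $(M_j^A\otimes\bigotimes_{i\in T}\bra{e_j^i})\ket{u_{Tl}}$. Its rank is at most one.

Each $M_j$ is a product across the cut $T$. So the range of the projection $U(\pure{u_{Tl}}\otimes I)U^\dagger$ lies in the range of the projection $\sum_j\pure j\otimes P_{jTl}\otimes I^B$. Summing with the weights $\lambda_{Tl}$ gives
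\begin{align*}
UW_\psi U^\dagger\le\sum_j\pure j\otimes\sigma_j\otimes I^B,\qquad
\sigma_j:=\sum_{T,l}\lambda_{Tl}P_{jTl},\qquad\Tr\sigma_j\le2^m .
\end{align*}
Since $f$ is operator monotone and $f(0)=0$, evaluating in $U\ket\psi$ yields
\begin{align*}
\Lambda_\psi(2^{-m}k)\le\sum_jp_j\Tr\phi_j^Af(2^{-m}k\sigma_j).
\end{align*}
The operator $f(2^{-m}k\sigma_j)$ lies between $0$ and $I$ and has trace at most $k$. It is therefore admissible in \eqref{eq:L}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:converse} and Theorem \ref{thm:reduction}(b)}

Suppose the output ensemble has squared fidelity $F^2=\sum_jp_j|\langle\phi_j|\phi\rangle|^2$. By \eqref{eq:L}, $L_{\phi_j}(k)-L_\phi(k)$ is at most the trace distance $(1-|\langle\phi_j|\phi\rangle|^2)^{1/2}$. Lemma \ref{lem:mono}, Jensen's inequality, \eqref{eq:LG} and \eqref{eq:LamG} give
\begin{align*}
G_\psi(x-\log R-t)-e^{-t}\le\Lambda_\psi(e^x/R)\le L_\phi(e^x)+\sqrt{1-F^2}\le G_\phi(x+t)+e^{-t}+\sqrt{1-F^2}.
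\end{align*}
This proves \eqref{eq:converse}. For a convertible pair, take $t=\sqrt n$. As $\log R=o(n)$, we get $\delta_{\psi_n,\phi_n}(-n\gamma)\to0$ for every $\gamma>0$, that is, $\Delta\ge0$.

For Theorem \ref{thm:reduction}(b), note that $L_{\psi^\star}\le\Lambda_\psi$ on $[0,d]$, because there $L_{\psi^\star}$ interpolates the concave function $\Lambda_\psi$ linearly. Thus, for $k\le dR$,
\begin{align*}
L_{\psi^\star\otimes\Phi_R}(k)=L_{\psi^\star}(k/R)\le\Lambda_\psi(k/R)\le\sum_jp_jL_{\phi_j}(k).
\end{align*}
For $k>dR$ the last sum equals one, since each $\phi_j$ has Schmidt rank at most $dD^{m+1}$. Proposition \ref{prop:JP} completes the proof. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:nogo}}

The example is modeled on dephasing channels that cannot be corrected by measuring the environment \cite{BCD05}. Let $c_1,\dots,c_4$ be qubit states whose Bloch vectors form a regular tetrahedron. Let $\Psi_1,\dots,\Psi_4$ be maximally entangled states of ranks $2^{2jn}$, $j=1,\dots,4$, with mutually orthogonal supports on each side. Define $\Psi'_j$ in the same way with ranks $2^{(2j-1)n}$. Put
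\begin{align*}
\psi_n=\frac12\sum_j\Psi_j\otimes c_j,\qquad\psi'_n=\frac12\sum_j\Psi_j\otimes c_1,\qquad\phi_n=\frac12\sum_j\Psi'_j .
\end{align*}
For both initial states, the $j$-th term is an eigenvector of $W$ with eigenvalue $2^{-2jn-1}$. Hence their spectra agree and $\Delta=\log2$. Up to local isometries $\psi'_n=\phi_n\otimes\Phi_{2^n}\otimes c_1$, so $\whp'$ is convertible.

Suppose that $\whp$ is convertible too. Write the Kraus operators at step $n$ as $M_z\otimes\bra{e_z}$, with $M_z$ a product operator on $AB$ and $\norm{e_z}=1$. Tracing the completeness relation over the qubit gives $\sum_zM_z^\dagger M_z=2I$. The vectors
\begin{align*}
u_j:=\sum_z\langle e_z|c_j\rangle\ket z\otimes M_z\Psi_j
\end{align*}
are orthonormal. Since the fidelity tends to one, there are unit vectors $\alpha=\alpha_n$ such that the orthonormal vectors $w_j:=\alpha\otimes\Psi'_j$ satisfy $\norm{\sum_ju_j-\sum_jw_j}\to0$.

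The Schmidt rank of $M_z\Psi_j$ is at most $2^{2jn}$, so $|\langle w_l|u_j\rangle|\le2^{-n/2}$ for $l>j$. Consequently
\begin{align*}
\Bigl\langle\sum_{l\le j}w_l\Bigm|\sum_{i\le j}u_i\Bigr\rangle=\Bigl\langle\sum_{l\le4}w_l\Bigm|\sum_{i\le j}u_i\Bigr\rangle+o(1)\to j .
\end{align*}
Both partial sums on the left have squared norm $j$, so their difference tends to zero. It follows that $\norm{u_j-w_j}\to0$ for each $j$.

Let $y_{zj}=|\langle e_z|c_j\rangle|^2$, $h(y)=5-8y+4y^2$ and $Q_j=\sum_zh(y_{zj})\pure z$. Then $\norm{Q_j}\le5$, and $1-yh(y)=(1-y)(1-2y)^2\ge0$ on $[0,1]$. Hence
\begin{align*}
\bra\alpha Q_j\ket\alpha=\bra{u_j}Q_j\ket{u_j}+o(1)=\sum_zy_{zj}h(y_{zj})\norm{M_z\Psi_j}^2+o(1)\le2+o(1).
\end{align*}
For a regular tetrahedron, the averages of $y_{zj}$ and $y_{zj}^2$ over $j$ are $1/2$ and $1/3$. Thus $\frac14\sum_jQ_j=\frac73I$, which is a contradiction. \hfill$\square$

\section{Optimal Fidelity}

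\subsection{Proof of Theorem \ref{thm:fidelity}}

Let $q_1\ge q_2\ge\cdots$ be the Schmidt coefficients of $\phi_n$, and put $t_i=(\log i-a_n)/b_n$ and $\kappa_n(t)=e^{a_n+b_nt}$. Let $\nu_n$ have mass $q_i$ at $t_i$, and let $\mu_n$ have distribution function $\Lambda_{\psi_n}(\kappa_n(t))$. By \eqref{eq:LG} and \eqref{eq:LamG} with slack $\sqrt{b_n}$, we have $\nu_n\to\nu$ and $\mu_n\to\mu$ weakly.

\medskip\noindent\emph{Lower bound.}
Let $h$ be admissible in \eqref{eq:calF} and let $\eta>0$. As $\int h\,d\nu\le1$, there is a continuous, compactly supported $h'\ge0$ with $\int|h-h'|\,d\nu\le\eta$ and $\int h'd\nu<1$. For large $n$, set $r_i=h'(t_i)q_i$ and add the missing weight to $r_1$. Let $\phi'_n$ have coefficients $r$ in the Schmidt basis of $\phi_n$. Then
\begin{align}\label{eq:overlap}
\liminf_n\langle\phi'_n|\phi_n\rangle\ge\int\sqrt{h'}\,d\nu\ge\int\sqrt h\,d\nu-\sqrt\eta .
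\end{align}
For integers $k\ge1$ we have $L_{\phi'_n}(k)\ge1-\sum_{i>k}r_i$, so
\begin{align*}
\Lambda_{\psi_n}(k)-L_{\phi'_n}(k)\le\sup_t\Bigl[\int_{(t,\infty)}h'd\nu_n-\mu_n((t,\infty))\Bigr].
\end{align*}
The limit superior of this supremum is at most $\eta$. To see this, pass to a subsequence along which near-maximizers converge to some $t\in[-\infty,\infty]$. For infinite $t$ the limit superior is at most zero. For finite $t$, weak convergence bounds it by $\eta+\int_{[t,\infty)}h\,d\nu-\mu((t,\infty))$. The constraint in \eqref{eq:calF} extends to closed half-lines, and $t$ is not an atom of both measures. So this expression is at most $\eta$.

By \eqref{eq:oneshot} with $\ve=1/D_n$, the state $\phi'_n$ is obtained with fidelity at least $1-\eta-o(1)$. Combining this with \eqref{eq:overlap} by the triangle inequality for the Bures angle, and letting $\eta\to0$, gives the lower bound $\F(\mu,\nu)$.

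\medskip\noindent\emph{Upper bound.}
Take any protocols, with output ensembles $\{p_j,\phi_{n,j}\}$ and fidelities $F_n$. Let $(r_{ji})_i$ be the decreasing Schmidt coefficients of $\phi_{n,j}$, and put $\bar r_i=\sum_jp_jr_{ji}$. As in \cite{VJN00}, von Neumann's trace inequality and Minkowski's inequality give
\begin{align*}
F_n\le\Bigl(\sum_jp_j\Bigl(\sum_i\sqrt{r_{ji}q_i}\Bigr)^2\Bigr)^{1/2}\le\sum_i\sqrt{\bar r_iq_i}.
\end{align*}
Let $\pi_n$ have mass $\bar r_i$ at $t_i$, and put $R_n=2^mD_n^{m+1}$. Since $W_{\psi_n}\le2^mI$, the function $\Lambda_{\psi_n}$ is $2^m$-Lipschitz. Lemma \ref{lem:mono} therefore gives
\begin{align*}
\pi_n([-\infty,t])\ge\Lambda_{\psi_n}(\lfloor\kappa_n(t)\rfloor/R_n)\ge\mu_n\bigl((-\infty,t-b_n^{-1}\log R_n]\bigr)-1/D_n .
\end{align*}
Pass to a subsequence that attains $\limsup_nF_n$ and along which $\pi_n$ converges weakly to some $\pi$ on $[-\infty,\infty]$. Then $\pi([-\infty,t])\ge\mu((-\infty,t])$ at continuity points of $\mu$, and by right continuity for all $t$. So the density $h$ of the part of $\pi$ that is absolutely continuous with respect to $\nu$ is admissible in \eqref{eq:calF}.

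For every continuous $u>0$ on $[-\infty,\infty]$,
\begin{align*}
2F_n\le\int u\,d\pi_n+\int u^{-1}d\nu_n\to\int u\,d\pi+\int u^{-1}d\nu .
\end{align*}
The infimum of the limit over $u$ is $2\int\sqrt h\,d\nu$. Indeed, take truncations of $h^{-1/2}$, make them small on the singular part of $\pi$, and approximate them by continuous functions using Lusin's theorem. Hence $\limsup_nF_n\le\F(\mu,\nu)$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:iid}}

For a vector $\xi$ of all parties, put $\N_k(\xi):=(\E L_{\xi_g}(k))^{1/2}$. This is a seminorm bounded by $\norm\xi$. Lemma \ref{lem:mono}, applied to the Gaussian measurement, and Lemma \ref{lem:mean} give
\begin{align*}
\Lambda_{\psi^{\otimes n}}(2^{-m}k)\le\N_k(\psi^{\otimes n})^2\le\Lambda_{\psi^{\otimes n}}(nk)+1/n .
\end{align*}
In view of \eqref{eq:LamG}, part (a) follows once we show, for every $x\in\R$ and $k_n=e^{nS+x\sqrt n}$, that
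\begin{align}\label{eq:goal}
\Pr\{Z_*<x\}\le\liminf_n\N_{k_n}(\psi^{\otimes n})^2\le\limsup_n\N_{k_n}(\psi^{\otimes n})^2\le\Pr\{Z_*\le x\}.
\end{align}

\subsubsection{Separate Truncation of the Cuts}

The following lemma adapts the telescoping argument of Colomer and Winter \cite{CW23}, found independently by Cheng, Gao and Berta \cite{CGB23}.

\begin{lemma}\label{lem:union}
For each $T\subseteq[m]$, let $\zeta_T$ be a vector with $\norm{\zeta_T}\le\norm\xi$ and $\zeta_T^{AC_T}\le sI$. Then
\begin{align*}
\N_k(\xi)^2\le\norm\xi\sum_T\bigl(2^{|T|+1}\norm{\xi-\zeta_T}+\sqrt{ks}\bigr).
\end{align*}
\end{lemma}
\begin{proof}
For Hermitian $Q$ on $AC_T$, let $\Theta_T(Q)=\Tr_{C_T}[Q\bigotimes_{i\in T}(\pure{g_i}-I)]$. Then $\xi_g^A=\sum_T\Theta_T(\xi^{AC_T})$. The map $\Theta_T$ is a signed sum of $2^{|T|}$ positive maps that preserve the trace on average, so $\E\norm{\Theta_T(Q)}_1\le2^{|T|}\norm Q_1$. Also $\E(\pure{g_i}-I)^{\otimes2}=\Sigma_i$, so $\E\norm{\Theta_T(Q)}_2^2=\norm Q_2^2$. From \eqref{eq:L},
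\begin{align*}
L_{\xi_g}(k)\le\sum_T\Bigl(\norm{\Theta_T(\xi^{AC_T}-\zeta_T^{AC_T})}_1+\sqrt k\,\norm{\Theta_T(\zeta_T^{AC_T})}_2\Bigr).
\end{align*}
Take the mean, and use $\norm{\xi^{AC_T}-\zeta_T^{AC_T}}_1\le2\norm\xi\norm{\xi-\zeta_T}$ and $\norm{\zeta_T^{AC_T}}_2\le\sqrt s\,\norm\xi$.
\end{proof}

\subsubsection{Polynomials in the Fluctuation Operators}

Let $K_{T,n}$ be the sum of $K_T$ over the $n$ copies, and let $Z_{T,n}=(K_{T,n}-nS_T)/\sqrt n$. The quantum central limit theorem for moments \cite{GvW78} states that
\begin{align}\label{eq:wick}
\lim_n\bra{\psi^{\otimes n}}Z_{T_1,n}\cdots Z_{T_r,n}\ket{\psi^{\otimes n}}=\sum_{\text{pairings of }[r]}\ \prod_{\text{pairs }i<j}\Gamma_{T_iT_j}.
\end{align}
If all $T_i\in\M$, the right-hand side is $\E[Z_{T_1}\cdots Z_{T_r}]$ by Lemma \ref{lem:real}.

For a real polynomial $p$ in variables indexed by $\M$, let $\xi_n(p)$ be the result of applying $p((Z_{T,n})_{T\in\M})$ to $\psi^{\otimes n}$, with a fixed order of factors in each monomial. This is linear in $p$, and \eqref{eq:wick} gives $\norm{\xi_n(p)}^2\to\E p(Z)^2$. Fix $c\in\R$ and put $P_{T,n}=\{K_{T,n}\le nS+c\sqrt n\}$.

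\begin{lemma}\label{lem:poly}
For a fixed polynomial $p$, the following hold.
\begin{itemize}
\item[(i)] If $T\notin\M$, then $\norm{P_{T,n}\xi_n(p)}\to0$. If $T\in\M$, then
\begin{align*}
\limsup_n\norm{P_{T,n}\xi_n(p)}^2&\le\E[p(Z)^2\,1\{Z_T\le c\}],\\
\limsup_n\norm{(I-P_{T,n})\xi_n(p)}^2&\le\E[p(Z)^2\,1\{Z_T\ge c\}].
\end{align*}
\item[(ii)] Across any cut $T$, the vector $P_{T,n}\xi_n(p)$ has Schmidt rank at most $n^{O(1)}e^{nS+c\sqrt n}$. The reduced operator of $(I-P_{T,n})\xi_n(p)$ has norm at most $n^{O(1)}e^{-nS-c\sqrt n}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $T\notin\M$, we have $P_{T,n}=\{Z_{T,n}\le c-(S_T-S)\sqrt n\}$, while $\norm{Z_{T,n}\xi_n(p)}$ is bounded by \eqref{eq:wick}. Chebyshev's inequality gives the claim. For $T\in\M$, the $j$-th moment of the spectral measure of $Z_{T,n}$ in $\xi_n(p)$ tends to $\E[p(Z)^2Z_T^j]$. These are the moments of a measure with finite exponential moments. Hence the spectral measures converge weakly to it, and the portmanteau theorem applies.

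(ii) Let $r$ be the degree of $p$. Then $\xi_n(p)$ is a sum, over the $r$-element sets $J$ of copies, of vectors of norm $n^{O(1)}$ that contain the tensor factor $\psi$ on every copy outside $J$. By the Cauchy--Schwarz inequality,
\begin{align*}
\xi_n(p)^{AC_T}\le n^{O(1)}\sum_J\omega_J,\qquad\omega_J:=I_J\otimes(\psi^{AC_T})^{\otimes J^c}.
\end{align*}
Each $\omega_J$ has trace $O(1)$, commutes with $K_{T,n}$, and equals $e^{-K_{T,n}+O(1)}$ on its support. So $P_{T,n}\omega_J$ has rank $O(e^{nS+c\sqrt n})$, and $(I-P_{T,n})\omega_J$ has norm $O(e^{-nS-c\sqrt n})$. There are at most $n^r$ sets $J$.
\end{proof}

\subsubsection{The Limit Law}

We prove \eqref{eq:goal}, using the density of polynomials in $L^2$ of a Gaussian law. Let $\eta>0$.

For the upper bound, take $c>x$ and choose $p$ within $L^2$-distance $\eta$ of $1\{Z_*>c\}$. Lemma \ref{lem:poly}(i) gives $\limsup_n\norm{P_{T,n}\xi_n(p)}\le\eta$ for all $T$. Apply Lemma \ref{lem:union} with $\zeta_T=(I-P_{T,n})\xi_n(p)$. By Lemma \ref{lem:poly}(ii) we may choose $s=s_n$ with $k_ns_n\to0$. Hence $\limsup_n\N_{k_n}(\xi_n(p))^2\le2\cdot3^m\eta(1+\eta)$. Since $\psi^{\otimes n}=\xi_n(p)+\xi_n(1-p)$,
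\begin{align*}
\limsup_n\N_{k_n}(\psi^{\otimes n})\le\sqrt{2\cdot3^m\eta(1+\eta)}+\sqrt{\Pr\{Z_*\le c\}}+\eta .
\end{align*}
Let $\eta\to0$ and then $c\downarrow x$.

For the lower bound, take $c<x$ and partition the event $\{Z_*<c\}$ into events $E_T\subseteq\{Z_T<c\}$, $T\in\M$. Choose $p_T$ within $L^2$-distance $\eta$ of the indicator of $E_T$, and put $\chi_n=\sum_{T\in\M}P_{T,n}\xi_n(p_T)$. Then
\begin{align*}
\psi^{\otimes n}-\chi_n=\xi_n\Bigl(1-\sum_Tp_T\Bigr)+\sum_T(I-P_{T,n})\xi_n(p_T).
\end{align*}
By Lemma \ref{lem:poly}(i), the norm of this vector has limit superior at most $\sqrt{\Pr\{Z_*\ge c\}}+2^{m+1}\eta$.

Contracting the helpers with a product vector does not increase the Schmidt rank across any cut. By Lemma \ref{lem:poly}(ii), $(\chi_n)_g$ therefore has Schmidt rank at most $k_n$ for all $g$, once $n$ is large. If a vector $w$ has Schmidt rank at most $k$, then $\norm v^2-L_v(k)\le\norm{v-w}^2$; this follows by taking $Q$ in \eqref{eq:L} to be the support projection of $w^A$. Averaging over $g$ gives
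\begin{align*}
1-\N_{k_n}(\psi^{\otimes n})^2\le\norm{\psi^{\otimes n}-\chi_n}^2 .
\end{align*}
Let $\eta\to0$ and then $c\uparrow x$. This proves part (a).

\subsubsection{Removing the Side Entanglement}

By the classical central limit theorem, $(X_{\phi^{\otimes N_n}}-nS)/\sqrt n$ converges in law to $\nu$. The only possible atom of $\mu_\psi$ is $0$, so $\mu_\psi$ and $\nu$ have no common atom. Theorem \ref{thm:fidelity} with $D_n=n$ gives the limit in part (b) when $\Omega_n$ is supplied. In particular, it gives the upper bound for LOCC.

It remains to produce $\Omega_n$ from a few copies of $\psi$. If a nonempty set of helpers has a pure marginal, its state is a tensor factor of $\psi$. Across every minimal cut this factor is a product state, so removing it changes neither $S$ nor $\mu_\psi$. We may thus assume that there is no such set. Then every bipartition of the parties has positive entropy, because it either separates Alice from Bob or has only helpers on one side.

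By the min-cut theorem of \cite{HOW07}, any two parties can distill Bell pairs from copies of a pure state by LOCC, with vanishing error, at any rate below the least entropy of a cut separating them. Hence $(m+1)\lceil n^{1/4}\rceil$ copies of $\psi$ yield $\Omega_n$ with vanishing error. By part (a), the spectrum of the remaining $n-o(\sqrt n)$ copies has the same limit law under the same normalization. Theorem \ref{thm:fidelity} now gives the lower bound. \hfill$\square$

\section{Conclusion}

For general sequences, the min-cut information spectrum decides whether a pure state shared with helpers can be converted into a bipartite pure state under LOCCq. It also determines the limiting fidelity when the rescaled spectra converge to laws without a common atom. For tensor powers it converges to a minimum of correlated Gaussians, which gives the second-order asymptotics under plain LOCC. For general sequences under plain LOCC, Proposition \ref{prop:nogo} shows that further invariants are needed. Identifying them remains open.

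\section*{Appendix}

We prove Lemma \ref{lem:real}. The underlying fact is that the modular commutator vanishes on quantum Markov chains, as observed by Kim et al.\ \cite{KSKA22}.

\begin{proof}
The matrix is a Gram matrix, so it is positive semidefinite. We must show that $\bra\psi K_TK_{T'}\ket\psi$ is real.

First let $T\subseteq T'$ be any nested cuts. By the Schmidt decomposition, $K_{T'}\ket\psi=K'\ket\psi$, where $K'$ is minus the logarithm of the marginal on the complement of $AC_{T'}$. The operators $K_T$ and $K'$ act on disjoint systems, so $\bra\psi K_TK_{T'}\ket\psi$ is real.

Now let $T,T'\in\M$. Strong subadditivity and minimality give
\begin{align*}
2S=S_T+S_{T'}\ge S_{T\cap T'}+S_{T\cup T'}\ge2S .
\end{align*}
Thus $I(X:Y|E)=0$ for $X=C_{T\setminus T'}$, $Y=C_{T'\setminus T}$ and $E=AC_{T\cap T'}$. By the structure theorem of \cite{HJPW04}, there is then a decomposition $E=\bigoplus_jE_j^L\otimes E_j^R$ with
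\begin{align*}
\psi^{XEY}=\bigoplus_jp_j\,\alpha_j^{XE_j^L}\otimes\beta_j^{E_j^RY}.
\end{align*}
On the support of the $j$-th summand, both $K_T+K_{T'}$ and $K_{T\cap T'}+K_{T\cup T'}$ act as
\begin{align*}
-2\log p_j-\log\alpha_j^{XE_j^L}-\log\alpha_j^{E_j^L}-\log\beta_j^{E_j^RY}-\log\beta_j^{E_j^R}.
\end{align*}
Hence $K_{T'}\ket\psi=(K_{T\cap T'}+K_{T\cup T'}-K_T)\ket\psi$. Each cut on the right is nested with $T$, so the first case applies.
\end{proof}

\end{document}
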